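\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Nets with margin in Hilbert and Hamming spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optimal dimension-free size of a strong $\eps$-net with
margin $\eta$ is of order $\eta^{-2}\eps^{-1}\log(1/\eps)$ for halfspaces in
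Hilbert space. For balls of radius $\alpha$ in Hamming cubes and in $\ell_p$,
$1\le p\le2$, it is of order $(\alpha/\eta)^2\eps^{-1}\log(1/\eps)$. This
closes, for strong nets, the logarithmic gap left by Alon, Hanneke, Moran and
Waknine. For balls, the logarithm survives up to a factor
$(\log\log(1/\eps))^2$ even if the net may use arbitrary points of the space
and the margin is a fixed fraction of the radius. It is therefore also needed,
up to the same factor, in the rounding of fractional covers. The main tool is
a piercing theorem for random samples from a system of points and lines.
\end{abstract}

\section{Introduction}

\noindent\textbf{Notation.} Probability measures $\mu$ have finite support,
logarithms are natural, and $c,C$ are positive constants, absolute unless
stated otherwise. The letter $Z$ stands either for $\ell_p$, $1\le p\le2$, or
for a cube $\{0,1\}^n$ with the normalised Hamming distance, in which case we
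put $p=1$. The distance of $Z$ is $\dist$ and $B(a,\alpha)$ is a closed ball.
In lower bounds for cubes, the dimension $n$ is part of the construction. We
use Chernoff's bounds in the following form: a sum $T$ of independent
$[0,1]$-valued variables satisfies $\PP(T\le\EE T/2)\le e^{-\EE T/8}$, and
$\PP(T\ge2D)\le e^{-D/3}$ whenever $D\ge\EE T$.

\medskip
An $\eps$-net for a family of sets meets each member of measure at least
$\eps$. For halfspaces in $\mathbb R^n$ there are nets with
$O(n\eps^{-1}\log(1/\eps))$ points \cite{HW}, and no bound is independent of
$n$. The dimension disappears if the net only has to come close to each set.
Let $\mu$ be a probability on the unit ball of a real Hilbert space, and put
$H(a,t)=\{x:\langle a,x\rangle\ge t\}$ for $\|a\|=1$. A set $E$ is an
\emph{$(\eps,\eta)$-net for halfspaces} if
\[
  \mu(H(a,t))\ge\eps\ \Longrightarrow\ E\cap H(a,t-\eta)\ne\emptyset .
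\]
Similarly, for $\mu$ on $Z$, a set $E\subset Z$ is an
\emph{$(\eps,\eta)$-net for balls of radius $\alpha$} if
\[
  \mu(B(a,\alpha))\ge\eps\ \Longrightarrow\ E\cap B(a,\alpha+\eta)\ne\emptyset .
\]
The net is \emph{strong} if $E\subset\supp\mu$. Nets that are not subject to
this restriction are called \emph{weak}.

The first of the following bounds comes from the net theorem of Bourneuf,
Charbit and Thomass\'e \cite{BCT}; for both, see \cite[\S2.1]{AHMW}. The
Appendix contains a proof of the strong versions stated here.

\begin{proposition}\label{prop:half}
Let $0<\eps,\eta\le1$. Every $\mu$ on the unit ball of a Hilbert space has a
strong $(\eps,\eta)$-net for halfspaces with at most
$C\eta^{-2}\eps^{-1}\log(e/\eps)$ points.
\end{proposition}

\begin{proposition}\label{prop:ball}
Let $0<\eps\le1$ and $0<\eta\le\alpha$. Every $\mu$ on $Z$ has a strong
$(\eps,\eta)$-net for balls of radius $\alpha$ with at most
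$C(\alpha/\eta)^2\eps^{-1}\log(e/\eps)$ points.
\end{proposition}

The problem is whether the logarithm is needed. Alon, Hanneke, Moran and
Waknine \cite{AHMW} removed it for weak nets for halfspaces, where the optimal
size is of order $\eta^{-2}\eps^{-1}$. For balls they proved the lower bound
$c(\alpha/\eta)^2\eps^{-1}$, valid for weak nets in cubes and for strong nets
in $\ell_p$, and left the remaining factor $\log(1/\eps)$ open.

We prove that \emph{both propositions are optimal}, simultaneously in $\eps$
and in the margin (Theorem~\ref{thm:strong}). In particular, the saving for
halfspaces in \cite{AHMW} cannot be obtained with points of the support. For
balls, points outside the support give almost no such saving: for any fixed
ratio $\eta/\alpha$ with $(1+\eta/\alpha)^p<3/2$, weak nets may need
\begin{equation}\label{eq:weak}
  \frac c\eps\cdot\frac{\log(1/\eps)}{(\log\log(1/\eps))^2}
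\end{equation}
points, with $c$ depending on the ratio (Theorem~\ref{thm:weak}). A
corresponding loss occurs in the rounding of fractional covers of subsets of
the cube (Corollary~\ref{cor:cover}). For weak nets our answer is not exact.
It misses the upper bound by the factor $(\log\log(1/\eps))^2$, and we do not
obtain the factor $(\alpha/\eta)^2$ together with the logarithm.

All our examples are random subsets of systems of points and lines whose
incidences can be recognised with a constant margin (Section~\ref{sec:lines}).
The central step is Theorem~\ref{thm:sample}. It gives a sample with
logarithmically many points per line on average, whose well populated lines
cannot be pierced by a thousandth of the sample. Its proof follows a convex
potential along the sample. Theorem~\ref{thm:outside} deals with piercing sets
that may leave the sample.

Without a margin, the logarithm was shown to be necessary by Koml\'os, Pach and
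Woeginger \cite{KPW} for abstract set systems, and by Pach and Tardos \cite{PT}
for halfspaces. These results do not supply a margin independent of $\eps$.
Lines were first used for superlinear lower bounds by Alon \cite{Alon}, and
random subsets of grids by Balogh and Solymosi \cite{BSo} and by Balogh and
Samotij \cite{BSa}. The idea of testing an incidence modulo one of many primes
of bounded norm appears, for number fields, in the work of Goh and Hatami
\cite{GH} on communication complexity; Lemma~\ref{lem:field} is a function
field form of it. The containers in Lemma~\ref{lem:container} follow the
hard-core construction of Campos and Samotij \cite{CS}.

\section{Line Systems with Margin}\label{sec:lines}

A \emph{line system} consists of a finite set $P$ of points and a nonempty
family $\cL$ of subsets of $P$, called lines, such that each line has $K\ge2$
points, each point lies on $\Delta$ lines, and two distinct points lie on at
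most one common line. Throughout we write
\[
  N=|P|,\qquad M=N/K=|\cL|/\Delta .
\]
The lines through a point cover $1+\Delta(K-1)$ points, so $M\ge\Delta/2$.

\begin{lemma}\label{lem:pencil}
If $\mathcal F\subset\cL$ does not contain $u$ pairwise disjoint lines, then
some set of fewer than $u$ points meets all but at most $u^2K^2$ members of
$\mathcal F$.
\end{lemma}

\begin{proof}
Call a point heavy if it lies on more than $uK$ members of $\mathcal F$.
Suppose that $x_1,\dots,x_u$ are distinct heavy points. We choose successively
$L_i\in\mathcal F$ through $x_i$, avoiding $L_1,\dots,L_{i-1}$ and
$x_{i+1},\dots,x_u$. This is possible, since fewer than $uK$ points are to be
avoided, none of them is $x_i$, and each lies on at most one line through
$x_i$. The $L_i$ are pairwise disjoint, a contradiction. Thus there are fewer
than $u$ heavy points.

A maximal disjoint subfamily of $\mathcal F$ covers fewer than $uK$ points, and
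every member of $\mathcal F$ contains one of them. Hence at most $(uK)^2$
members contain no heavy point.
\end{proof}

Our first system has long lines. We use the theorem of Garcia and Stichtenoth
\cite{GS} that, for each prime power $q$ and each $i\ge1$, there is a function
field with full constant field $\FF_{q^2}$, genus less than $q^i$, and at least
$(q-1)q^i$ rational places.

\begin{lemma}[cf.\ \cite{GH}]\label{lem:field}
For each $g=16^i$, $i\ge1$, there is a line system with
\[
  K=256^g,\qquad\Delta\ge256^{2g},\qquad M\in\mathbb N,\qquad
  256^{4g}\le M\le256^{5g+1},
\]
and there are unit vectors $\xi_x$ $(x\in P)$ and $\zeta_L$ $(L\in\cL)$ in a
Euclidean space such that
\begin{equation}\label{eq:margin}
  \langle\xi_x,\zeta_L\rangle=\tfrac1{16}\ \text{ if }x\in L,\qquad
  \langle\xi_x,\zeta_L\rangle\le\tfrac1{32}\ \text{ if }x\notin L .
\end{equation}
\end{lemma}

\begin{proof}
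Take a function field over $\FF_{256}$ of genus less than $g$ with at least
$15g$ rational places, and fix distinct rational places $Q,Q_1,\dots,Q_{10g}$.
Let $V_j$ be the space of functions that have no pole outside $Q$ and a pole of
order at most $jg$ at $Q$. By the Riemann--Roch theorem (\cite[Ch.~1]{St}),
\[
  (j-1)g+1\le\dim V_j\le jg+1 .
\]
Moreover $V_3V_2\subset V_5$, and a nonzero element of $V_5$ has at most $5g$
zeros.

Choose $U\subset V_2$ with $256^g$ elements, and put
\[
  P=U\times V_5,\qquad
  L_{a,b}=\{(u,au+b):u\in U\}\quad(a\in V_3,\ b\in V_5).
\]
Each point lies on exactly one line of each slope $a$, and two points of a line
determine $a$ and $b$. We thus have a line system with $K=|U|$, $\Delta=|V_3|$
and $M=|V_5|$.

Consider the Euclidean space with coordinates indexed by
$\{1,\dots,10g\}\times\FF_{256}^2$. Let $\xi_{(u,v)}$ and $\zeta_{L_{a,b}}$ be
the normalised indicators of the sets
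\[
  \{(j,u(Q_j),v(Q_j)):j\le10g\},\qquad
  \{(j,z,a(Q_j)z+b(Q_j)):j\le10g,\ z\in\FF_{256}\}.
\]
These sets have $10g$ and $2560g$ elements, so
\[
  \langle\xi_{(u,v)},\zeta_{L_{a,b}}\rangle
  =\frac1{160g}\,\bigl|\{j\le10g:(v-au-b)(Q_j)=0\}\bigr| .
\]
As $v-au-b\in V_5$, the cardinality is $10g$ if $v=au+b$ and at most $5g$
otherwise.
\end{proof}

For weak nets we must control all points of the ambient space. The second
system has shorter lines, but it keeps disjoint lines far from each other.

\begin{lemma}\label{lem:grass}
Let $1<\kappa'<3/2$ and $\alpha>0$; in the case of cubes, assume
$3-6\alpha>2\kappa'$. For integers $d,t\ge2$ there is $N_0\le2^{d(d+t)}$ with
the following property. For every integer $s\ge1$, there are a line system with
$K=2^{d+1}-1$, $\Delta=2^t-1$, $N=sN_0$, and a map $j:P\cup\cL\to Z$ such that
\begin{equation}\label{eq:far}
  \dist(jx,jL)\le\alpha\ \text{ if }x\in L,\qquad
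  \dist(jL,jL')^p\ge2\kappa'\alpha^p\ \text{ if }L\cap L'=\emptyset .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the disjoint union of $s$ copies of $\FF_2^{d+t}$. The points are
the $d$-dimensional subspaces of the copies. Each $(d+1)$-dimensional subspace
gives a line, namely the set of its hyperplanes. This is a line system with the
stated parameters, and its points and lines are represented by subsets of $G$.

If $x\in L$, the representing sets have symmetric difference of size $2^d$. If
$L$ and $L'$ have no common point, their subspaces share at most $2^{d-1}$
vectors, and the symmetric difference has size at least $3\cdot2^d$. For
$Z=\ell_p$ we may therefore map a set to $\alpha2^{-d/p}$ times its indicator.

For cubes, let $R\subset G$ contain each element independently with probability
$\tau<1/2$, and assign to a set $S$ the bit $|S\cap R|\bmod2$. Two sets with
symmetric difference of size $m$ receive different bits with probability
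$\varphi(m)=(1-(1-2\tau)^m)/2$, which increases with $m$. Choose $\tau$ so that
$\beta=\varphi(2^d)$ is smaller than $\alpha$, but so close to it that
\[
  \varphi(3\cdot2^d)=3\beta-6\beta^2+4\beta^3>2\kappa'\alpha .
\]
By the law of large numbers, sufficiently many independent such bits give a map
satisfying \eqref{eq:far}.
\end{proof}

\section{Piercing Results}\label{sec:pierce}

\emph{Until the end of the proof of Theorem~\ref{thm:sample}, we fix a line
system with $M\in\mathbb N$ and an integer $h\ge1$ such that}
\begin{equation}\label{eq:hyp}
  K\ge e^h,\qquad\min(\Delta,M)\ge200hKe^{3h}.
\end{equation}

We measure how far a set $A\subset P$ is from piercing all lines when it is
helped by a fractional set of points. Let $\cL_A$ be the family of lines
disjoint from $A$, and put
\[
  \Lambda=\Bigl\{\lambda\in[0,4h]^P:\sum_x\lambda_x\le hM\Bigr\},\qquad
  \lambda(L)=\sum_{x\in L}\lambda_x,\qquad
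  W_A(\lambda)=\sum_{L\in\cL_A}e^{-\lambda(L)} .
\]
The potential of $A$ is
\begin{equation}\label{eq:potential}
  \Phi(A)=\min_{\lambda\in\Lambda}F_A(\lambda),\qquad
  F_A(\lambda)=\log\frac{W_A(\lambda)}{|\cL|}+\frac{\|\lambda\|_2^2}{4hM},
\end{equation}
with $\Phi(A)=-\infty$ if $\cL_A$ is empty. The quadratic term lies in $[0,h]$.
The average of $\lambda(L)$ over $\cL$ is $M^{-1}\sum_x\lambda_x\le h$, so
Jensen's inequality gives $\Phi(\emptyset)\ge-h$.

Call $A$ \emph{light} if $\Phi(A)\ge-2h$. In this case the strictly convex
function $F_A$ has a unique minimiser $\lambda^A$ on $\Lambda$. Let $\pi^A$ be
the probability on $\cL_A$ proportional to $e^{-\lambda^A(L)}$, and let
$\pi^A_x$ be the $\pi^A$-probability that a line contains $x$. Note that
$\sum_x\pi_x^A=K$.

\begin{lemma}\label{lem:step}
If $A$ is light, then for every $v\in P$,
\[
  \pi^A_v\le\frac5M\qquad\text{and}\qquad
  \Phi(A\cup\{v\})\ge\Phi(A)-\frac{5(3+\lambda^A_v)}M .
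\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^A$, $\pi=\pi^A$ and $W=W_A(\lambda)$. Since $A$ is
light, $W\ge e^{-3h}|\cL|$. As the entropy of $\pi$ is at most $\log|\cL|$, we
obtain
\begin{equation}\label{eq:gibbs}
  \pi(L)\le\frac{e^{3h-\lambda(L)}}{\Delta M},\qquad
  \sum_x\lambda_x\pi_x=\sum_L\pi(L)\log\frac1{\pi(L)}-\log W\le3h .
\end{equation}
The first order condition at the minimiser reads
\begin{equation}\label{eq:first}
  \sum_x\Bigl(\frac{\lambda_x}{2hM}-\pi_x\Bigr)(\lambda'_x-\lambda_x)\ge0
  \qquad(\lambda'\in\Lambda).
\end{equation}
If $\lambda_v=4h$, summing the first part of \eqref{eq:gibbs} over the lines
through $v$ gives $\pi_v\le1/M$. If $\lambda_v<4h$, then
$\lambda'=(1-s)\lambda+shM\mathbf 1_{\{v\}}$ belongs to $\Lambda$ for small
$s>0$. Hence \eqref{eq:first} and \eqref{eq:gibbs} give
\[
  hM\Bigl(\frac{\lambda_v}{2hM}-\pi_v\Bigr)
  \ge\sum_x\Bigl(\frac{\lambda_x}{2hM}-\pi_x\Bigr)\lambda_x\ge-3h ,
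\]
so $\pi_v\le5/M$. This proves the first assertion. In particular
$\pi_v\le1/2$.

Let $\pi'$ be $\pi$ conditioned on $v\notin L$, with marginals $\pi'_x$. Fix
$\lambda'=\lambda+\delta\in\Lambda$. By Jensen's inequality,
\[
  W_{A\cup\{v\}}(\lambda')=W(1-\pi_v)\sum_L\pi'(L)e^{-\delta(L)}
  \ge W(1-\pi_v)\exp\Bigl(-\sum_x\pi'_x\delta_x\Bigr).
\]
We expand $\|\lambda+\delta\|_2^2$ and use \eqref{eq:first} to get
\[
  F_{A\cup\{v\}}(\lambda')\ge\Phi(A)+\log(1-\pi_v)
  +\sum_x\Bigl((\pi_x-\pi'_x)\delta_x+\frac{\delta_x^2}{4hM}\Bigr).
\]
Here $\log(1-\pi_v)\ge-2\pi_v$. The term $x=v$ is at least $-\pi_v\lambda_v$,
because $\pi'_v=0$ and $\delta_v\ge-\lambda_v$. Every other term is at least
$-hM(\pi_x-\pi'_x)^2$.

For $x\ne v$, let $\pi_{xv}$ be the $\pi$-probability that a line contains both
$x$ and $v$. At most one line does so, whence $\pi_{xv}\le e^{3h}/(\Delta M)$.
Also $\sum_{x\ne v}\pi_{xv}\le K\pi_v$, and
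\[
  \pi_x-\pi'_x=\frac{\pi_{xv}-\pi_x\pi_v}{1-\pi_v}.
\]
The first assertion and \eqref{eq:hyp} now yield
\[
  hM\sum_{x\ne v}(\pi_x-\pi'_x)^2
  \le4hM\sum_{x\ne v}(\pi_{xv}^2+\pi_x^2\pi_v^2)
  \le4hK\pi_v\Bigl(\frac{e^{3h}}\Delta+\frac{25}M\Bigr)\le\pi_v .
\]
Thus $F_{A\cup\{v\}}(\lambda')\ge\Phi(A)-\pi_v(3+\lambda_v)$ for all
$\lambda'\in\Lambda$, as required.
\end{proof}

A point lowers the potential by much more than $1/M$ only if $\lambda^A_v$ is
large. Such points are so rare that a union bound over the small subsets of a
random sample becomes possible.

\begin{theorem}\label{thm:sample}
Under \eqref{eq:hyp}, there is a probability $\mu$ on $P$ such that every
$A\subset\supp\mu$ with $|A|\le hM/1000$ is disjoint from some line $L$ with
$\mu(L)\ge1/(3M)$.
\end{theorem}

\begin{proof}
Put $n=hM$, which exceeds $10^4$, and $m=\lfloor n/1000\rfloor$. Let
$x_1,\dots,x_n$ be independent uniform points of $P$, and let $\mu$ be their
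empirical measure. Say that an $m$-element set $I\subset\{1,\dots,n\}$
\emph{fails} if $\{x_i:i\in I\}$ meets every line with $\mu(L)\ge1/(3M)$. It is
enough to find an outcome in which no set fails. By symmetry, we may estimate
the probability of failure for $I=\{1,\dots,m\}$.

Let $A_i=\{x_1,\dots,x_i\}$. Put $Y_i=\lambda^{A_{i-1}}_{x_i}$ if $A_{i-1}$ is
light, and $Y_i=0$ otherwise. Then $0\le Y_i\le4h$, and the conditional mean of
$Y_i$ given $x_1,\dots,x_{i-1}$ is at most $hM/N=h/K$. By convexity,
\[
  \EE\bigl[e^{Y_i/4}\mid x_1,\dots,x_{i-1}\bigr]\le1+\frac{e^h}{4K}\le\frac54 .
\]
Consequently $\sum_{i\le m}Y_i\le n/10$ outside an event of probability at most
$(5/4)^me^{-n/40}$. When this inequality holds, Lemma~\ref{lem:step} and
induction on $i\le m$ show that
\[
  \Phi(A_i)\ge-h-\frac5M\Bigl(3i+\sum_{l\le i}Y_l\Bigr)\ge-2h .
\]
In particular $A_m$ is light.

Condition on $x_1,\dots,x_m$ with $A_m$ light, and let $\pi=\pi^{A_m}$. The
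variables $M\pi_{x_i}/5$, $i>m$, are independent, take values in $[0,1]$ by
Lemma~\ref{lem:step}, and have mean $1/5$. Outside an event of probability at
most $e^{-(n-m)/40}$ we therefore have
\[
  \sum_L\pi(L)\mu(L)=\frac1n\sum_{i>m}\pi_{x_i}\ge\frac{n-m}{2nM}\ge\frac1{3M}.
\]
As $\pi$ is carried by lines disjoint from $A_m$, the set $I$ then does not
fail.

Finally $\binom nm\le(1000e)^{n/1000}\le e^{n/125}$. The probability that some
set fails is thus at most
\[
  e^{n/125}\bigl((5/4)^me^{-n/40}+e^{-(n-m)/40}\bigr)\le2e^{-n/100}<1 .\qedhere
\]
\end{proof}

We now drop \eqref{eq:hyp} and allow arbitrary piercing sets $A\subset P$.
Given an integer $k\ge1$, call a line \emph{$X$-rich} if it contains at least
$k$ points of the set $X$.

\begin{theorem}\label{thm:outside}
There is an absolute constant $K_0$ with the following property. Suppose that a
line system and an integer $k\ge1$ satisfy
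\begin{equation}\label{eq:hyp2}
  K\ge\max(K_0,4k),\qquad D:=K^{-4k}\Delta\ge20K^2+3\log(\Delta N).
\end{equation}
Then there is $X\subset P$ with $|X|\le2M$ such that every $A\subset P$ with
$|A|\le M/20$ is disjoint from more than $K^2M$ of the $X$-rich lines.
\end{theorem}

Let $\cI$ be the family of sets $X\subset P$ for which some
$A\subset P\setminus X$ with $|A|\le M/20$ meets all but at most $K^2M$ of the
$X$-rich lines. This family is closed under taking subsets, since the same $A$
serves for every subset of $X$.

\begin{lemma}[cf.\ \cite{CS}]\label{lem:container}
Under \eqref{eq:hyp2}, there is a collection of at most $K^{120M/K^2}$ subsets
of $P$, each of size at most $N/2$, such that every member of $\cI$ is
contained in one of them.
\end{lemma}

\begin{proof}
Put $q=K^{-4}$ and $\gamma=1/(20K)$, and let $R\subset P$ contain each point
independently with probability $q$. For $S\subset P$ define
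\[
  f(S)=\PP(S\cup R\in\cI),\qquad
  \Gamma(S)=\{v\in P:f(S\cup\{v\})\ge(1-\gamma)f(S)\}.
\]
Given $X\in\cI$, choose an inclusion-maximal $S\subset X$ with
$f(S)\le(1-\gamma)^{|S|}$; the empty set satisfies this inequality. Maximality
gives $X\subset\Gamma(S)$. Since $S\in\cI$, we have
$f(S)\ge(1-q)^N\ge e^{-2qN}$, so $|S|\le2qN/\gamma=40N/K^3$. The number of sets
of at most this size does not exceed $(eK^3/40)^{40N/K^3}\le K^{120M/K^2}$. It
remains to show that $\Gamma=\Gamma(S)$ has at most $N/2$ points.

Suppose not. Then at least a third of the lines have $K/4$ or more points in
$\Gamma$. For each of these lines fix a $k$-element set
$e_L\subset L\cap\Gamma$, and call the line \emph{active} if $e_L\subset R$.
The expected number of active lines is at least $q^k\Delta M/3=DM/3$.

The event $S\cup R\in\cI$ is decreasing in $R$. By Harris' inequality
\cite{Ha}, conditioning on it does not raise the probability of any increasing
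event. Strassen's theorem \cite{Str} therefore gives a random set $R'$ with the
conditional law, coupled so that $R'\subset R$. Always $R'\in\cI$, and for
$v\in\Gamma$ we have $\PP(v\in R')=qf(S\cup\{v\})/f(S)\ge(1-\gamma)q$. Hence
\begin{equation}\label{eq:deleted}
  \EE\,|\Gamma\cap(R\setminus R')|\le\gamma qN=qM/20 .
\end{equation}

For a fixed point $v$, the sets $e_L\setminus\{v\}$, $L\ni v$, are pairwise
disjoint. By Chernoff's bound, outside an event of probability at most
$2Ne^{-D/3}\le2/\Delta$, every point $v$ has the following two properties:
\begin{enumerate}
\item[(a)] at most $2D/q$ active lines satisfy $v\in e_L$;
\item[(b)] at most $2D$ active lines satisfy $v\in L\setminus e_L$.
\end{enumerate}
Assume that these hold, and let $A\subset P\setminus R'$ witness that
$R'\in\cI$. By (a), at most $(2D/q)|\Gamma\cap(R\setminus R')|$ active lines
have $e_L\not\subset R'$. The other active lines are $R'$-rich. All but at most
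$K^2M$ of them meet $A$, necessarily in a point of $L\setminus e_L$, so by (b)
their number is at most $K^2M+2D|A|$. On the exceptional event we bound the
number of active lines by $\Delta M$. Taking expectations and using
\eqref{eq:deleted} and $D\ge20K^2\ge40$, we arrive at the contradiction
\[
  \frac{DM}3\le\frac{DM}{10}+K^2M+\frac{DM}{10}+2M\le\frac{3DM}{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
For $K_0$ large, the collection in Lemma~\ref{lem:container} has at most
$e^{M/32}$ members. Let $X$ contain each point independently with probability
$1/K$. For each member $\Gamma$, the variable $|X\setminus\Gamma|$ has mean at
least $M/2$, so it exceeds $M/20$ except with probability at most $e^{-M/16}$.
Also $\PP(|X|>2M)\le1/2$, and $e^{-M/32}<1/2$ because $M\ge\Delta/2\ge10K^2$.
We can thus fix $X$ with $|X|\le2M$ and $|X\setminus\Gamma|>M/20$ for all
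members $\Gamma$.

If some $A$ with $|A|\le M/20$ missed at most $K^2M$ of the $X$-rich lines,
then $X\setminus A$ would belong to $\cI$. It would lie in some $\Gamma$, and
$|X\setminus\Gamma|\le|A|\le M/20$, contrary to the choice of $X$.
\end{proof}

\section{Size of Nets}\label{sec:nets}

Lemma~\ref{lem:field} and Theorem~\ref{thm:sample} give the logarithm at a
constant margin. Orthogonal sums then supply the dependence on the margin.

\begin{proposition}\label{prop:sum}
There is $c>0$ with the following property. Let $0<\eps\le c$, let $d\ge1$ be
an integer, and put $\theta=1/(16\sqrt d)$. Then there are a probability $\mu$
on a Euclidean unit sphere and a finite set $\mathcal Z$ of unit vectors such
that, for every $E\subset\supp\mu$ with $|E|\le cd\eps^{-1}\log(1/\eps)$, some
$\zeta\in\mathcal Z$ satisfies
\[
  \mu(H(\zeta,\theta))\ge\eps\qquad\text{and}\qquad
  \langle\zeta,\xi\rangle\le\theta/2\quad\text{for all }\xi\in E .
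\]
\end{proposition}

\begin{proof}
Let $g=16^i$ be the largest power of $16$ with $6\cdot256^{5g+1}\eps\le1$. For
small $\eps$ we have $g\ge16$ and $\log(1/\eps)\le500g$. The system of
Lemma~\ref{lem:field} satisfies \eqref{eq:hyp} with $h=g$, because
$256^g\ge200ge^{3g}$. By \eqref{eq:margin} the map $x\mapsto\xi_x$ is
injective, and we use it to carry the measure of Theorem~\ref{thm:sample} to
the sphere.

Since $6M\eps\le1$, the integer $s=\lfloor d/(3M\eps)\rfloor$ satisfies
$s\ge2d$ and $s\ge d/(6M\eps)$. Place $s$ copies of the configuration in
mutually orthogonal spaces, and let $\mu$ be the average of their measures. Let
$\mathcal Z$ consist of the vectors
\[
  \zeta=d^{-1/2}(\zeta_{L_1}+\dots+\zeta_{L_d}),
\]
where $L_1,\dots,L_d$ are lines from $d$ different copies.

Suppose that $|E|\le dg/(12000\eps)$, so that $|E|\le(s/2)\,gM/1000$. Then at
least $s/2\ge d$ copies contain at most $gM/1000$ points of $E$. In $d$ of
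these copies choose lines as in Theorem~\ref{thm:sample}, and form $\zeta$. By
\eqref{eq:margin}, the function $\langle\zeta,\cdot\rangle$ is at most
$\theta/2$ on $E$. It equals $\theta$ on the chosen lines, whose total measure
is at least $d/(3Ms)\ge\eps$.
\end{proof}

\begin{theorem}\label{thm:strong}
There is $c>0$ such that the following hold for $0<\eps\le c$.
\begin{enumerate}
\item If $0<\eta\le1/64$, there is a probability on a Euclidean unit sphere for
which every strong $(\eps,\eta)$-net for halfspaces has at least
$c\,\eta^{-2}\eps^{-1}\log(1/\eps)$ points.
\item If $0<\alpha\le1/4$ and $0<\eta\le\alpha/200$, there is a probability on
$Z$ for which every strong $(\eps,\eta)$-net for balls of radius $\alpha$ has
at least $c\,(\alpha/\eta)^2\eps^{-1}\log(1/\eps)$ points.
\end{enumerate}
Thus Propositions~\ref{prop:half} and~\ref{prop:ball} are optimal up to
absolute constants in these ranges.
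\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prop:sum} with $d=\lfloor(64\eta)^{-2}\rfloor$. Then
$\theta\ge4\eta$, so $\theta-\eta>\theta/2$, and no set $E$ as in that
proposition is a net.

(2) Take $d=\lfloor(\alpha/(200\eta))^2\rfloor$, so that
$\theta/\pi>3\eta/\alpha$. For unit vectors write
$\psi(\zeta,\xi)=\pi^{-1}\arccos\langle\zeta,\xi\rangle$, and put
$\alpha_0=\pi^{-1}\arccos\theta\in(1/4,1/2)$. Call a pair in
$\mathcal Z\times\supp\mu$ near if its inner product is at least $\theta$, and
far if it is at most $\theta/2$. Near pairs have $\psi\le\alpha_0$, while far
pairs have
\[
  \psi\ge\alpha_0+\frac\theta{2\pi}>\alpha_0\Bigl(1+\frac{3\eta}\alpha\Bigr).
\]
Choose $\sigma$ slightly smaller than $\alpha/\alpha_0<1$. Then
$\sigma\psi<\alpha$ for near pairs and $\sigma\psi>\alpha+3\eta$ for far pairs.

Consider a random function on the sphere which, with probability $\sigma$, is
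the indicator of a uniformly chosen hemisphere, and otherwise is zero. It
separates $\zeta$ from $\xi$ with probability $\sigma\psi(\zeta,\xi)$.
Sufficiently many independent copies give a map $j$ into a cube under which
near pairs have distance at most $\alpha$ and far pairs have distance greater
than $\alpha+3\eta$.

Every subset of the support of $j_*\mu$ has the form $j(E)$, with
$E\subset\supp\mu$ of the same size. If $|E|\le cd\eps^{-1}\log(1/\eps)$,
Proposition~\ref{prop:sum} gives a ball $B(j\zeta,\alpha)$ of measure at least
$\eps$ whose centre is farther than $\alpha+3\eta$ from $j(E)$. This settles
the case of cubes. For $\ell_p$, rescale the cube so that Hamming distance $r$
becomes $\ell_p$-distance $\alpha(r/\alpha)^{1/p}$, and note that
$(1+3\eta/\alpha)^{1/p}\ge1+\eta/\alpha$.
\end{proof}

\begin{remark}
In $\ell_p$ the restriction $\alpha\le1/4$ is removed by scaling. The measure
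in (1) has rational weights, and $\theta/2\ge2\eta$ leaves room for a small
perturbation. Replacing each atom by a suitable number of nearby points, we may
therefore take it to be uniform on a finite set.
\end{remark}

For weak nets we use the second line system.

\begin{theorem}\label{thm:weak}
For every $1<\kappa<3/2$ there is $c=c(\kappa)>0$ with the following property.
Let $0<\eps\le c$, and let $\alpha,\eta>0$ satisfy $(1+\eta/\alpha)^p\le\kappa$;
in the case of cubes, assume $\alpha\le c$. Then there is a probability on $Z$
for which \textbf{every} $(\eps,\eta)$-net $E\subset Z$ for balls of radius
$\alpha$ satisfies
\[
  |E|\ge\frac c\eps\cdot\frac{\log(1/\eps)}{(\log\log(1/\eps))^2}.
\]
\end{theorem}

\begin{proof}
Fix $\kappa'\in(\kappa,3/2)$ and an integer $u\ge2$ with
$(1-1/u)\kappa'>\kappa$. For an integer $d\ge3$ put $k=2^{d-2}$ and
$t=5k(d+1)$, so that $d(d+t)\le10kd^2$. Choose the largest $d$ with
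$2^{10kd^2}\le1/\eps$. Then $d\to\infty$ as $\eps\to0$, and
\begin{equation}\label{eq:k}
  \log(1/\eps)\le20k(d+1)^2,\qquad d\le C\log\log(1/\eps).
\end{equation}
In Lemma~\ref{lem:grass} we have $K=8k-1$ and $N_0/K\le1/\eps\le k/(2\eps)$. We
can therefore choose $s$ so that
\[
  \frac k{4\eps}\le M\le\frac k{2\eps}.
\]
For this system $K^{-4k}\Delta\ge2^{k(d+1)-1}$, whereas
$\log(\Delta N)\le Ckd^2$ by \eqref{eq:k}. Hence \eqref{eq:hyp2} holds for
small $\eps$. Let $X$ be given by Theorem~\ref{thm:outside}, and let $\mu$ be
the image under $j$ of the uniform probability on $X$. By \eqref{eq:far}, every
$X$-rich line $L$ satisfies $\mu(B(jL,\alpha))\ge k/(2M)\ge\eps$.

For $y\in Z$ let $\mathcal F_y=\{L\in\cL:\dist(y,jL)\le\alpha+\eta\}$. We claim
that $\mathcal F_y$ does not contain $u$ pairwise disjoint lines
$L_1,\dots,L_u$. By Schoenberg's theorem \cite{Sch}, the space
$(Z,\dist^{p/2})$ embeds isometrically in a Hilbert space. For such lines, the
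inequality $\sum_{i<l}\|z_i-z_l\|^2\le u\sum_i\|z_i\|^2$ and \eqref{eq:far}
would therefore give
\[
  u(u-1)\kappa'\alpha^p\le\sum_{i<l}\dist(jL_i,jL_l)^p
  \le u\sum_i\dist(jL_i,y)^p\le u^2\kappa\alpha^p ,
\]
contrary to the choice of $u$.

If $E$ is a net, every $X$-rich line belongs to $\mathcal F_y$ for some
$y\in E$. Applying Lemma~\ref{lem:pencil} to each $\mathcal F_y$, we obtain a
set of at most $u|E|$ points that meets all but at most $u^2K^2|E|$ of the
$X$-rich lines. By Theorem~\ref{thm:outside},
\[
  |E|>\frac M{20u^2}\ge\frac k{80u^2\eps},
\]
and \eqref{eq:k} completes the proof.
\end{proof}

\begin{remark}
Some bound on $\eta/\alpha$ is necessary. If $\eta\ge\alpha$, the centres of a
maximal disjoint family of balls of radius $\alpha$ and measure at least $\eps$
form a weak net with at most $1/\eps$ points. For $p=2$,
Theorem~\ref{thm:weak} also separates balls from halfspaces in Hilbert space:
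at a fixed margin, the latter have weak nets of size $O(1/\eps)$ by
\cite{AHMW}.
\end{remark}

\subsection{Application to Fractional Covers}

For a nonempty subset $A$ of a cube, let $C_r(A)$ be the least number of balls
of radius $r$, with arbitrary centres, that cover $A$. Let $C_r^*(A)$ be the
least total mass of a nonnegative weight on the cube that gives mass at least
$1$ to each $B(a,r)$, $a\in A$. It is proved in \cite[\S2.1]{AHMW} that, for
$1<\kappa<2$,
\begin{equation}\label{eq:round}
  C_r^*(A)\le m\quad\Longrightarrow\quad
  C_{\kappa r}(A)\le C(\kappa-1)^{-2}\,m\log(em).
\end{equation}
At twice the radius there is no loss, since $C_{2r}(A)\le C_r^*(A)$. Below the
factor $3/2$, the logarithm in \eqref{eq:round} cannot be replaced by any
smaller power of it.

\begin{corollary}\label{cor:cover}
For $1<\kappa<3/2$ there is $c=c(\kappa)>0$ such that, for all $0<r\le c$ and
$m\ge1/c$, some subset $A$ of a cube satisfies
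\[
  C_r^*(A)\le m\qquad\text{and}\qquad
  C_{\kappa r}(A)\ge\frac{c\,m\log m}{(\log\log m)^2}.
\]
\end{corollary}

\begin{proof}
Take $\mu$ from Theorem~\ref{thm:weak} with $\eps=1/m$, $\alpha=r$ and
$\eta=(\kappa-1)r$, and let $A=\{a:\mu(B(a,r))\ge1/m\}$. The weight $m\mu$
shows that $C_r^*(A)\le m$. The centres of any cover of $A$ by balls of radius
$\kappa r$ form an $(\eps,\eta)$-net for $\mu$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
We combine the double sampling of \cite{HW} with the perceptron bound. Let
$x_1,\dots,x_{2m}$ be independent with law $\mu$, where $\eps m\ge8$. If
$\{x_1,\dots,x_m\}$ is not a net, choose $H(a,t)$ of measure at least $\eps$
with $\langle a,x_i\rangle<t-\eta$ for $i\le m$. Necessarily $|t-\eta/2|\le1$.
With conditional probability at least $1/2$, the set
$J=\{i>m:x_i\in H(a,t)\}$ has at least $\eps m/2$ elements.

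Put $\tilde x_i=(x_i,1)$ and $w=(a,\eta/2-t)$. These vectors have squared norm
at most $2$, and $\langle w,\tilde x_i\rangle$ is at most $-\eta/2$ for $i\le m$
and at least $\eta/2$ for $i\in J$. By Novikoff's bound \cite{No}, the
perceptron stops after at most $D=\lfloor16/\eta^2\rfloor$ updates. It yields a
sum $z$ of at most $D$ vectors $\pm\tilde x_i$ such that
$\{i\le2m:\langle z,\tilde x_i\rangle>0\}$ contains $J$ and no index $i\le m$.

For a given sample there are at most $\binom{4m+D}D$ such sums. Under a random
permutation of the sample, a fixed set of at least $\eps m/2$ indices falls
into the second half with probability at most $2^{-\eps m/2}$. So
$\{x_1,\dots,x_m\}$ fails to be a net with probability at most
\[
  2\bigl(e(4m+D)/D\bigr)^D2^{-\eps m/2},
\]
which is less than $1$ for $m=\lceil CD\eps^{-1}\log(e/\eps)\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
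By \cite{Sch}, there is an injective map $\Psi$ from $Z$ to the unit sphere of
a Hilbert space with
$\langle\Psi a,\Psi x\rangle=\exp(-\dist(a,x)^p/\alpha^p)$. This inner product
is at least $e^{-1}$ for $x\in B(a,\alpha)$. For $x\notin B(a,\alpha+\eta)$ it
is less than $e^{-1-\eta/\alpha}\le e^{-1}-e^{-2}\eta/\alpha$. Apply
Proposition~\ref{prop:half} to $\Psi_*\mu$ with margin $e^{-2}\eta/\alpha$.
\end{proof}

\end{document}
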